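\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\newcommand{\pic}{\operatorname{Pic}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem*{main}{THEOREM}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\begin{document}

\title[Brill-Noether curves and the theta map]{Brill-Noether curves and the theta map in genus two: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H60, 14H51}

\begin{abstract}
Let $C$ be a curve of genus $2$ and let $D$ be the theta divisor of a general vector bundle of rank $r$ and degree $r$ on $C$. By a theorem of Brivio and Verra, the bundles with theta divisor $D$ define distinct irreducible components of $W^{r-1}_{r^2}(D)$, each biregular to $C$. We give a short proof, which includes an elementary proof that the theta map is generically finite.
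\end{abstract}

\maketitle

\section{Introduction.}

Let $C$ be a smooth, irreducible, complex projective curve of genus $2$ and let $J=\pic^0(C)$. This note concerns the moduli space $\cU_r$ of semistable bundles of rank $r$ and degree $r$ on $C$. For a general $[E]\in\cU_r$ the set
\[
\{\xi\in J \mid h^0(E\otimes\xi)\geq 1\}
\]
supports a divisor $\Theta_E$, the \emph{theta divisor} of $E$. It belongs to the variety $\cT_r$ of effective divisors algebraically equivalent to $r$ times the principal polarization. This defines the \emph{theta map}
\[
\theta_r\colon \cU_r\dashrightarrow \cT_r,\qquad [E]\mapsto\Theta_E,
\]
between two irreducible varieties of dimension $r^2+1$. A general $D\in\cT_r$ is a smooth curve of genus $r^2+1$, so the Brill-Noether locus
\[
W^{r-1}_{r^2}(D)=\{L\in\pic^{r^2}(D)\mid h^0(L)\geq r\}
\]
is expected to be a curve. Brivio and Verra \cite{BV} related it to the fibre of $\theta_r$ over $D$.

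\begin{main}
Let $D\in\cT_r$ be general. Then $\theta_r^{-1}(D)$ is not empty, and each of its points $[E]$ determines an irreducible component $C_E$ of $W^{r-1}_{r^2}(D)$ which is biregular to $C$. The map $[E]\mapsto C_E$ is injective.
\end{main}

In \cite{BV} the curve $C_E$ is obtained from the singular locus of a scroll in $\PP^{2r-1}$. The argument uses Laszlo's singularity theorem, the double point formula, two birational transformations of $\cU_r$ and several specializations of $E$ to extensions. The last specialization, which treats the Petri map, has a gap: see Remark \ref{gap}.

Our proof has three steps.

In section 3 we show that $\theta_r$ is dominant. This was first proved by Beauville \cite{B}, and from him we take the idea of an induction through the reducible divisors $\Theta+\Delta$. He bounds the number of moduli of the stable bundles with such a theta divisor. We avoid that count. We consider instead a linear system in which these divisors form a hyperplane, and we reach the hyperplane by prescribing residues. The bundles we use go back to Tyurin \cite{T}. Bolognesi and Brivio \cite{BB} related them to the restriction of theta divisors to $C$.

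In section 4 we define $C_E$ by means of the Fourier-Mukai transform of $E$, which is a line bundle on $D$. Recovering a bundle on a curve from its transform is a well known use of Mukai's inversion formula, see \cite{M}, \cite{L}. Here it gives at once the number of sections, the embedding of $C$ and the injectivity.

In section 5 we observe that the Petri map at a point $x$ of $C_E$ is computed by $d\theta_r$, applied to the deformations of $E$ which are concentrated at $x$. Its injectivity then comes from generic smoothness, and $C_E$ is a component.

No result of \cite{BV}, \cite{B} or \cite{BB} is used. The proof also shows that the curves $C_E$ are pairwise disjoint. For example $\theta_4$ has degree $30$ by a theorem of Pauly \cite{P}, so for $r=4$ the locus $W^3_{16}(D)$ has $30$ disjoint copies of $C$ among its components. In Remark \ref{compare} we check that our curves are those defined in \cite{BV}.

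\section{Notations and preliminary results.}

We write $\omega$ for the canonical bundle of $C$. Let $\hat J$ be the dual of $J$, let $\cP$ be the normalized Poincar\'e bundle on $\hat J\times J$, and let $\hat q$, $q$ be the projections onto $\hat J$, $J$. For $a\in\hat J$ put $\cP_a=\cP|_{\{a\}\times J}$. We fix an Abel-Jacobi embedding $C\subset\hat J$ such that $\cP|_{C\times\{\xi\}}\cong\xi$ for all $\xi\in J$, and we regard bundles on $C$ as sheaves on $\hat J$. Since $C$ defines a principal polarization, no nonzero translation of $\hat J$ preserves it.

\begin{teo}[Mukai {\cite[Theorem 2.2]{M}}]\label{mukai}
The functors
\[
\Phi=Rq_*(\hat q^*(\,\cdot\,)\otimes\cP),\qquad
\Psi=R\hat q_*(q^*(\,\cdot\,)\otimes\cP^{-1})
\]
between the bounded derived categories of coherent sheaves on $\hat J$ and $J$ satisfy $\Psi\circ\Phi\cong[-2]$.
\end{teo}

We recall the determinantal construction of $\Theta_E$. Let $E$ have rank $r$ and degree $r$. As $\chi(E)=0$, the complex $\Phi(E)$ is represented by a map
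\begin{equation}\label{delta}
\delta\colon A^0\to A^1
\end{equation}
of vector bundles of the same rank on $J$. Its kernel and cokernel at a point $\xi$ are $H^0(E\otimes\xi)$ and $H^1(E\otimes\xi)$. One says that $E$ \emph{has a theta divisor} if $\det\delta\neq0$. In that case $E$ is semistable and $\Theta_E$ is the divisor of $\det\delta$. The construction works in families, commutes with base change and is additive in exact sequences.

The variety $\cT_r$ is a $\PP^{r^2-1}$-bundle over an abelian surface, and the fibres are the complete linear systems. It is a component of the Hilbert scheme of $J$, so its tangent vectors at $D$ are the first order deformations of $D$ in $J$. By Bertini's theorem and adjunction, a general $D$ is a smooth connected curve of genus $r^2+1$ with $\omega_D=\cO_D(D)$.

We need one vanishing statement. For an analogue in higher genus see \cite[Proposition 3.2]{HR}. The test bundle below is the familiar one attached to the finite Heisenberg group, compare \cite{Br}.

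\begin{lem}\label{end}
There is a point $x\in C$ such that $h^0(\cEnd(E)(x))=1$ for a general $[E]\in\cU_r$.
\end{lem}

\begin{proof}
Let $\zeta=e^{2\pi i/r}$, let $X=\operatorname{diag}(1,\zeta,\dots,\zeta^{r-1})$ and let $Y$ be the cyclic permutation matrix with $XY=\zeta YX$. The matrices $X^iY^j$, $0\leq i,j<r$, form a basis of $\End(\CC^r)$. Hence, on standard generators of $\pi_1(C)$, the rule
\[
a_1\mapsto X,\qquad a_2\mapsto Y,\qquad b_1,b_2\mapsto 1
\]
defines an irreducible unitary representation. The associated bundle is stable of degree $0$ by \cite{NS}. Twisting it by a line bundle of degree one we get a stable $[E]\in\cU_r$.

Under conjugation $\pi_1(C)$ acts on each $X^iY^j$ by a unitary character, which is trivial only for $i=j=0$. So $\cEnd(E)$ is the direct sum of $\cO_C$ and of nontrivial line bundles $\eta$ of degree $0$. For each of them $h^0(\omega\otimes\eta^{-1})=1$, so $h^0(\eta(x))=h^0(\omega\otimes\eta^{-1}(-x))=0$ for a general $x$. Thus $h^0(\cEnd(E)(x))=1$, and we conclude by semicontinuity.
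\end{proof}

\section{The bundles $V(Z,p)$.}

In this section we twist by a fixed line bundle of degree $3$. So our bundles have slope $-2$ and their theta divisors lie in $\pic^3(C)\cong J$. We identify $C$ with
\[
\Theta:=\Theta_{\omega^{-1}}=\{\omega(z)\mid z\in C\}.
\]
Recall that $\cO_\Theta(\Theta)=\omega$ and that the restriction $\pic^0(J)\to\pic^0(\Theta)$ is an isomorphism.

Let $Z=z_1+\dots+z_{2r}$ be a reduced divisor on $C$ and let $p=(p_1,\dots,p_{2r})$ be nonzero linear forms on $\CC^r$. We define
\[
V(Z,p):=\{f\in\cO_C^{\,r}\mid p_k(f(z_k))=0\ \text{ for all } k\}.
\]
As $p$ varies in $(\PP^{r-1})^{2r}$ we obtain all the subsheaves of $\cO_C^{\,r}$ with quotient $\cO_Z$.

Suppose that $V=V(Z,p)$ has a theta divisor. The space $H^0(\omega)^r$ has dimension $2r$, so it has a nonzero element satisfying the $2r-1$ conditions at the points $z_j$, $j\neq k$. This element is a section of $V\otimes\omega(z_k)$. Hence $Z\subset\Theta_V$ and, the intersection number being $2r$,
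\begin{equation}\label{trace}
\text{either}\quad \Theta\subset\Theta_V\quad\text{or}\quad \Theta_V\cdot\Theta=Z.
\end{equation}

\begin{lem}\label{ext}
Let $B=V(Z',p')$ have rank $n\geq1$, and assume that any $n$ of the $2n$ forms $p'_k$ are independent. Then for every reduced $Z\in|\omega(Z')|$ there exist $p$ and an exact sequence
\[
0\to\omega^{-1}\to V(Z,p)\to B\to0.
\]
\end{lem}

\begin{proof}
Let $R=\{c\in\CC^{2n}\mid\sum c_kp'_k=0\}$, a space of dimension $n$. We apply Hopf's classical argument to the bilinear map
\[
\CC^n\times R\to\Big\{\rho\in\CC^{2n}\ \Big|\ \sum\rho_k=0\Big\},\qquad (h,c)\mapsto\big(c_k\,p'_k(h)\big)_k .
\]
If $h\neq0$ and $c\neq0$, at most $n-1$ of the $p'_k(h)$ and at most $n-1$ of the $c_k$ vanish, so the image of $(h,c)$ is not zero. We get a morphism $\PP^{n-1}\times\PP^{n-1}\to\PP^{2n-2}$. It pulls $\cO(1)$ back to an ample bundle, so it is finite and therefore surjective.

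Let $\alpha_1\in H^0(\omega(Z'))$ be a section with divisor $Z$. Its residues at the points $z'_k$ have sum zero, so they equal $c_kp'_k(h)$ for some $c\in R$ and $h\neq0$. Choose a basis $e_1=h,e_2,\dots,e_n$ of $\CC^n$. For $j\geq 2$ the numbers $c_kp'_k(e_j)$ also have sum zero, so they are the residues of some $\alpha_j\in H^0(\omega(Z'))$. If $f=\sum f_je_j$ is a local section of $B$, the residue of $\sum f_j\alpha_j$ at $z'_k$ is $c_kp'_k(f(z'_k))=0$. Hence we have a map
\[
B\to\omega\oplus\cO_C^{\,n-1},\qquad f\mapsto\Big(\sum f_j\alpha_j,\ f_2,\dots,f_n\Big).
\]
Its determinant is $\alpha_1\colon\cO_C(-Z')\to\omega$, so it is injective with cokernel $\cO_Z$. The canonical pencil gives a surjection $\cO_C^{\,n+1}\to\omega\oplus\cO_C^{\,n-1}$ with kernel $\omega^{-1}$. The inverse image of $B$ is the required subsheaf of $\cO_C^{\,n+1}$.
\end{proof}

\begin{prop}\label{dominant}
The rule $(Z,p)\mapsto\Theta_{V(Z,p)}$ defines a dominant rational map $C^{2r}\times(\PP^{r-1})^{2r}\dashrightarrow\cT_r$. In particular $\theta_r$ is dominant.
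\end{prop}

\begin{proof}
We use induction on $r$. The case $r=1$ holds because a general line bundle of degree $-2$ is $\cO_C(-z_1-z_2)$. Let $r=n+1\geq2$ and fix a general $Z$. One of the bundles $V(Z,p)$ is $\bigoplus_i\cO_C(-z_{2i-1}-z_{2i})$. Its theta divisor $D_0$ is a sum of translates of $\Theta$, all different from $\Theta$, so $D_0\cdot\Theta=Z$. It follows that in the linear system
\[
\Pi_Z:=\{D\in|D_0|\ :\ Z\subset D\}
\]
the divisors containing $\Theta$ form a hyperplane $\Lambda=\Theta+|D_0-\Theta|$. In particular $\dim\Pi_Z=n^2$.

Let $Y_Z\subset\cT_r$ be the closure of the set of the divisors $\Theta_{V(Z,p)}$. Since $p$ moves in a rational variety, $Y_Z$ is irreducible and lies in $|D_0|$. By (\ref{trace}) it lies in $\Pi_Z$.

We claim that $\Lambda\subset Y_Z$. The class of $D_0-\Theta$ is general, because its restriction to $\Theta$ is $\omega^{-1}(Z)$. So a general $\Delta\in|D_0-\Theta|$ is general in $\cT_n$. By induction $\Delta=\Theta_B$ for some $B=V(Z',p')$ as in Lemma \ref{ext}. By (\ref{trace}) we have $Z'=\Delta\cdot\Theta$, hence $Z\in|\omega(Z')|$. The lemma now gives $p$ such that $\Theta_{V(Z,p)}=\Theta+\Delta$, and the claim follows.

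The irreducible variety $Y_Z\subset\Pi_Z$ contains the hyperplane $\Lambda$ and the point $D_0\notin\Lambda$. Therefore $Y_Z=\Pi_Z$. The sets $\Pi_Z\setminus\Lambda$ are disjoint for distinct divisors $Z$, so the image of our map has dimension $2r+n^2=r^2+1$.
\end{proof}

\section{The Brill-Noether curve of $E$.}

In this section $E$ is any bundle of rank $r$ and degree $r$ having a smooth theta divisor $D$. The determinant of a matrix vanishes to order at least its corank. So the map (\ref{delta}) has corank one along $D$, and in suitable local frames
\begin{equation}\label{diag}
\delta=\operatorname{diag}(f,1,\dots,1),
\end{equation}
where $f$ is an equation of $D$. Hence $N_E:=\operatorname{coker}\delta$ is a line bundle on $D$ and $\Phi(E)=N_E[-1]$. Theorem \ref{mukai} gives
\begin{equation}\label{inv}
\Psi(N_E)\cong E[-1].
\end{equation}
Locally on $\hat J$ the right hand side is the complex $\cO^r\to\cO^r$, in degrees $0$ and $1$, given by multiplication by an equation of $C$. By base change to a point $a\in\hat J$ we obtain
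\begin{equation}\label{h0}
h^0(D,N_E\otimes\cP_a^{-1})=h^1(D,N_E\otimes\cP_a^{-1})=
\begin{cases} r&\text{if } a\in C,\\ 0&\text{if } a\notin C.\end{cases}
\end{equation}
In particular $\chi(N_E)=0$, that is $\deg N_E=r^2$.

\begin{defi}
For $x\in C$ put $L_x:=N_E\otimes\cP_x^{-1}$. The \emph{Brill-Noether curve} of $E$ is
\[
C_E:=\{L_x\mid x\in C\}\subset W^{r-1}_{r^2}(D).
\]
\end{defi}

\begin{prop}\label{curve}
The map $x\mapsto L_x$ is an embedding of $C$ in $\pic^{r^2}(D)$. If $E'$ also has theta divisor $D$ and $C_{E'}$ meets $C_E$, then $E'\cong E$.
\end{prop}

\begin{proof}
Suppose that $N_{E'}\cong N_E\otimes\cP_a^{-1}$ for some $a\in\hat J$, as is the case if the two curves meet. By (\ref{h0}) for $E$ and $E'$, translation by $a$ preserves $C$. So $a=0$, and $E'\cong E$ by (\ref{inv}).

For $E'=E$ the same argument shows that the restriction $\hat J\to\pic^0(D)$ is injective. An injective homomorphism of complex abelian varieties is an embedding, and the first statement follows.
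\end{proof}

\section{The fibres of the theta map.}

\begin{prop}\label{petri}
Let $E$ be stable with smooth theta divisor $D$. Assume that $d\theta_r$ is injective at $[E]$ and that $h^0(\cEnd(E)(x))=1$. Then the Petri map
\[
\mu\colon H^0(L_x)\otimes H^0(\omega_D\otimes L_x^{-1})\to H^0(\omega_D)
\]
is injective.
\end{prop}

\begin{proof}
Put $N=N_E$. By (\ref{diag}) there is an exact sequence of vector bundles
\[
0\to M\to A^0|_D\to A^1|_D\to N\to0,
\]
and taking determinants gives $N\otimes M^{-1}\cong\cO_D(D)=\omega_D$. The line bundles $M$ and, by relative duality, $N^{-1}$ are the direct images of $E\otimes\cP$ and $\omega\otimes E^*\otimes\cP^{-1}$ under $C\times D\to D$. For $\xi\in D$ choose generators
\[
s_\xi\in H^0(E\otimes\xi),\qquad t_\xi\in H^0(\omega\otimes E^*\otimes\xi^{-1})
\]
of their fibres. Fix a local coordinate $w$ centred at $x$ and trivialize $\omega$ by $dw$. Evaluation at $x$ gives maps $M\to E_x\otimes\cP_x|_D$ and $N^{-1}\to E_x^*\otimes\cP_x^{-1}|_D$, that is, elements
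\[
\sigma\in E_x\otimes H^0(\omega_D\otimes L_x^{-1}),\qquad \tau\in E_x^*\otimes H^0(L_x).
\]
Contracting $E_x^*$ with $E_x$ we define
\[
\nu\colon\End(E_x)\to H^0(L_x)\otimes H^0(\omega_D\otimes L_x^{-1}),\qquad u\mapsto\langle\tau,u\sigma\rangle .
\]
By (\ref{h0}) both spaces have dimension $r^2$. So it is enough to prove that $\mu\circ\nu$ is injective.

Let $\mu(\nu(u))=0$. By construction this means that
\[
\langle t_\xi(x),u\,s_\xi(x)\rangle=0\qquad\text{for all }\xi\in D.
\]
Let $v\in H^1(\cEnd(E))$ be the image of the polar part $u/w$ under the coboundary map of
\[
0\to\cEnd(E)\to\cEnd(E)(x)\to\cEnd(E)(x)|_x\to0,
\]
and let $E_v$ be the corresponding deformation of $E$ over $\CC[\epsilon]/(\epsilon^2)$. The obstruction to extending $s_\xi$ to $E_v\otimes\xi$ is the cup product $v\cdot s_\xi\in H^1(E\otimes\xi)$. Its Serre pairing with $t_\xi$ is, up to sign,
\[
\operatorname{Res}_x\frac{\langle t_\xi,u\,s_\xi\rangle}{w}=\langle t_\xi(x),u\,s_\xi(x)\rangle=0.
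\]
So $s_\xi$ extends, for every $\xi\in D$.

Let $\delta_v$ be the map (\ref{delta}) for the family $E_v$, and write locally $\det\delta_v=f+\epsilon g$. For $\xi\in D$ the matrix $\delta_v(\xi)$ kills a vector which is nonzero modulo $\epsilon$, so its determinant $\epsilon g(\xi)$ is zero. Since $D$ is reduced, $f$ divides $g$. Thus $D$ does not move to first order, that is $d\theta_r(v)=0$, and so $v=0$. The coboundary map is injective because $h^0(\cEnd(E)(x))=h^0(\cEnd(E))$. Hence $u=0$.
\end{proof}

\begin{teo}\label{final}
Let $r\geq1$ and let $D\in\cT_r$ be general. Then $\theta_r^{-1}(D)$ is finite and not empty. For every $[E]\in\theta_r^{-1}(D)$ the curve $C_E$ is biregular to $C$ and is a generically reduced irreducible component of $W^{r-1}_{r^2}(D)$. Distinct points of the fibre give disjoint curves.
\end{teo}

\begin{proof}
By Proposition \ref{dominant}, $\theta_r$ is a dominant map between varieties of dimension $r^2+1$. So its general fibre is finite and not empty, and its differential is injective at a general point. Together with Lemma \ref{end} this shows that the assumptions of Proposition \ref{petri} hold on a dense open set $U\subset\cU_r$. The complement of $U$ has dimension at most $r^2$ and cannot dominate $\cT_r$. Hence the whole fibre over a general $D$ lies in $U$.

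Let $[E]$ be a point of this fibre. Since $h^0(L_x)=r$, the tangent space to $W^{r-1}_{r^2}(D)$ at $L_x$ is the annihilator in $H^1(\cO_D)$ of the image of $\mu$, see \cite[Ch.~IV, Proposition 4.2]{ACGH}. By Proposition \ref{petri} it has dimension $(r^2+1)-r^2=1$. By Proposition \ref{curve}, $C_E$ is a copy of $C$ through $L_x$. So it is an irreducible component, and $W^{r-1}_{r^2}(D)$ is smooth at $L_x$. The last statement is also contained in Proposition \ref{curve}.
\end{proof}

This proves the theorem of the introduction. The two remarks below only serve to compare it with \cite{BV}.

\begin{rem}\label{compare}
Let $D=\Theta_E$ be smooth with $0\notin D$, so that $H^0(E)=H^1(E)=0$, and put $F=\omega\otimes E$. A general point of $D$ is $\xi=\omega(-y-z)$ with $y\neq z$. It determines the hyperplane
\[
H^0(F(-y))+H^0(F(-z))\subset H^0(F).
\]
Let $H_E$ be the pull-back of $\cO(1)$ by the resulting morphism $D\to\PP H^0(F)^*$, and let $b_x$ be the divisor cut on $D$ by the curve $\{\omega(-x-y)\mid y\in C\}$. Brivio and Verra define $C_E$ as $\{H_E(-b_x)\mid x\in C\}$. We show that
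\[
L_x\cong H_E(-b_{\iota x})\qquad\text{and}\qquad H^1(H_E)=0,
\]
where $\iota$ is the hyperelliptic involution. Thus the two definitions agree, and $C_E$ belongs to the set $S_D$ of \cite[\S6]{BV}.

Let $G=R^1q_*(\cP^{-1}|_{C\times J})$. On $J\setminus\{0\}$ it is a line bundle with fibres $H^1(\xi^{-1})$. There the coboundary maps of
\[
0\to\xi^{-1}\to\xi^{-1}(x)\to\xi^{-1}(x)|_x\to0
\]
give a map $\cP_x^{-1}\to G$ which computes the cohomology of $\xi^{-1}(x)$. Its divisor is therefore the theta divisor $\{\cO_C(x-y)\mid y\in C\}$, which cuts $b_{\iota x}$ on $D$. So $N_E\otimes G\cong L_x(b_{\iota x})$.

Now tensor $0\to\omega^{-1}\to H^0(\omega)\otimes\cO_C\to\omega\to0$ with the nonzero map $t_\xi\colon E\to\omega\otimes\xi^{-1}$. We get surjections
\[
H^0(F)\cong H^1(\omega^{-1}\otimes E)\to H^1(\xi^{-1}),
\]
which form a surjection $H^0(F)\otimes\cO_D\to N_E\otimes G$. At $\xi=\omega(-y-z)$ it factors, via $t_\xi$, through $H^0(\omega(y+z))/H^0(\omega)$. As $H^0(\omega(y))=H^0(\omega(z))=H^0(\omega)$, its kernel is the hyperplane above. Hence $H_E\cong N_E\otimes G$. Finally the two Leray spectral sequences of $C\times D$ and (\ref{inv}) give
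\[
H^1(D,H_E)=H^2(C\times D,\,N_E\otimes\cP^{-1})=H^1(C,E)=0.
\]
\end{rem}

\begin{rem}\label{gap}
In the arXiv version of \cite{BV}, the proof of Theorem 6.6 tests the Petri map on the theta divisor $D=D_{r-1}\cup D_1$ of an extension. That proof exhibits an $(r-1)$-dimensional space of sections of $L_x$ vanishing on $D_1$, and a nonzero section of $\omega_D\otimes L_x^{-1}$ vanishing on $D_{r-1}$. Their products vanish on all of $D$. So the Petri map of this reducible curve is not injective, contrary to what is asserted there. Proposition \ref{petri} replaces that step.
\end{rem}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, \emph{Geometry of algebraic curves, I}, Springer, 1985.

\bibitem[B]{B} A. Beauville, \emph{Vector bundles and theta functions on curves of genus 2 and 3}, Amer. J. Math. 128 (2006), 607--618; arXiv:math/0406030.

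\bibitem[BB]{BB} M. Bolognesi, S. Brivio, \emph{Modular subvarieties and birational geometry of $\mathcal{SU}_C(r)$}, arXiv:1002.4382.

\bibitem[Br]{Br} M. Brion, \emph{Homogeneous projective bundles over abelian varieties}, Algebra Number Theory 7 (2013), 2475--2510.

\bibitem[BV]{BV} S. Brivio, A. Verra, \emph{The Brill-Noether curve of a stable vector bundle on a genus two curve}, in: Algebraic cycles and motives, vol.~2, London Math. Soc. Lecture Note Ser. 344, 2007; arXiv:math/0510256.

\bibitem[HR]{HR} J.-M. Hwang, S. Ramanan, \emph{Hecke curves and Hitchin discriminant}, Ann. Sci. \'Ecole Norm. Sup. 37 (2004), 801--817; arXiv:math/0309056.

\bibitem[L]{L} Y. Li, \emph{Spectral curves, theta divisors and Picard bundles}, Internat. J. Math. 2 (1991), 525--550.

\bibitem[M]{M} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981), 153--175.

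\bibitem[NS]{NS} M. S. Narasimhan, C. S. Seshadri, \emph{Stable and unitary vector bundles on a compact Riemann surface}, Ann. of Math. 82 (1965), 540--567.

\bibitem[P]{P} C. Pauly, \emph{Rank four vector bundles without theta divisor over a curve of genus two}, arXiv:0804.3001.

\bibitem[T]{T} A. N. Tyurin, \emph{Classification of vector bundles over an algebraic curve of arbitrary genus}, Izv. Akad. Nauk SSSR Ser. Mat. 29 (1965), 657--688.

\end{thebibliography}

\end{document}
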